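\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ann}{ann}
\newcommand{\RHom}{\mathbf R\!\Hom}
\newcommand{\D}{\mathbf D}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\Lex}{\Loc_{\mathrm{ex}}}
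\newcommand{\Lhom}{\Loc_{\mathrm{ex}}^{\Hom}}
\newcommand{\kos}{\mathbin{/\!\!/}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[The relative telescope-type conjecture]{The Relative
Telescope-Type Conjecture:\\ A Short Proof for All Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a commutative noetherian ring $R$ and a specialization-closed
subset $W$ of its spectrum. For $W$ of finite dimension, Zhu proved
that every bounded-below complex with finitely generated cohomology
supported in $W$ is built from bounded ones by triangles, summands
and those coproducts which exist among such complexes. We give a
short proof which needs no hypothesis on the dimension. It consists
of a noetherian induction and one identity between four
endomorphisms of the direct sum of the truncations of a torsion
complex. The classification of thick Hom-submodules closed under
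existing coproducts follows for every $R$. This proves Zhu's
relative telescope-type conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Over a commutative noetherian ring $R$, the complexes with cohomology
supported in a specialization-closed set $W\subseteq\Spec R$ are
generated by the perfect ones among them, provided that all
coproducts may be used \cite{Neeman92}. Most coproducts are lost when
the cohomology is required to be finitely generated and bounded on
one side. Matsui--Takahashi developed a support theory for the
bounded-above category $\D^-_{\fg}(R)$ \cite{MT17}. Zhu
\cite{Zhu26b} then asked whether, in the bounded-below category
$\D^+_{\fg}(R)$, the remaining coproducts still suffice. Let
$\Lex(\mathcal E)$ be the smallest thick subcategory of
$\D^+_{\fg}(R)$ which contains $\mathcal E$ and is closed under the
coproducts existing there, and let a subscript $W$ denote the support
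condition. Is every object of $\D^+_{\fg,W}(R)$ in
$\Lex(\D^b_{\fg,W}(R))$?

The first main theorem of \cite{Zhu26b} gives a positive answer when
$\sup_{\p\in W}\dim(R/\p)$ is finite. Its proof uses Matlis duality
to find a representative with terms of finite length at each minimal
prime of the support. These representatives are lifted to $R$ by
clearing denominators and then assembled, which lowers the dimension
of the support by one. We replace this construction by a computation
of a few lines, and the dimension hypothesis disappears with it.

\begin{maintheorem}\label{thm:generation-intro}
For every commutative noetherian ring $R$ and every
specialization-closed $W\subseteq\Spec R$,
\[
 \D^+_{\fg,W}(R)=\Lex(\D^b_{\fg,W}(R))=\Lex\{R/\p:\p\in W\}.
\]
\end{maintheorem}

Why does dimension play no role? By noetherian induction, complexes
over proper quotients of $R$ may be regarded as known. What remains is
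a torsion complex $X$ over a domain, say in nonnegative degrees. The
cone of multiplication by a nonzero element on any truncation of $X$
is then known as well. If one nonzero element annihilated the identity
of $X$, then $X$ would be a summand of such a cone. In general we only
have a separate annihilator $s_n$ for each $H^n(X)$.

We use all the $s_n$ at once on $E=\bigoplus_{n\geq0}\tau_{\geq n}X$.
The truncation maps give a forward shift $q$ of $E$, and the $s_n$
give a backward shift $r$. They satisfy
\begin{equation}\label{eq:identity-intro}
 r(1-q)t=u(r-1),
\end{equation}
where $t$ and $u$ multiply each summand by a nonzero scalar. Both
$1-q$ and $r-1$ are automorphisms, so the cone of $r$ is built from
the known cones of $t$ and $u$. Since $r$ vanishes on the first
summand of $E$, its cone has $X[1]$ as a direct summand
(Proposition~\ref{prop:shift}).

The second half of Zhu's theorem concerns \emph{thick Hom-submodules}.
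These are the thick subcategories of $\D^+_{\fg}(R)$ preserved by
$\RHom_R(A,-)$ for all $A\in\D^-_{\fg}(R)$, an action introduced in
\cite{Zhu26a}. We write $\Lhom$ for the variant of $\Lex$ which also
closes under this action.

\begin{maintheorem}\label{thm:classification-intro}
For every commutative noetherian ring $R$ and every thick
Hom-submodule $\mathcal S$ of $\D^+_{\fg}(R)$ which is closed under
existing coproducts,
\[
 \mathcal S=\D^+_{\fg,\Supp\mathcal S}(R)
 =\Lhom(\mathcal S\cap\D^b_{\fg}(R)).
\]
\end{maintheorem}

For supports of finite dimension, Theorems~\ref{thm:generation-intro}
and~\ref{thm:classification-intro} together recover the first main
theorem of \cite{Zhu26b}, which is Theorem~5.1 and Corollary~5.4
there. They also contain the generation statement for algebras over
domains of finite character, obtained with dualizing complexes in
\cite[Theorem~7.5]{Zhu26b}. In full generality,
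Theorem~\ref{thm:classification-intro} proves the relative
telescope-type conjecture \cite[Conjecture~2.11]{Zhu26b}. Our argument
never uses representatives by finitely generated modules, and we do
not reprove the results of \cite{Zhu26b} on their existence.

Several ingredients come from earlier work. The object $E$, its
forward shift and the invertibility of $1-q$ occur in
\cite[Proposition~8.6]{Zhu26b}, where they serve to reformulate the
obstruction to generation; $1-q$ is the telescope map of
B\"okstedt--Neeman \cite{BN93}. The triangle of
Lemma~\ref{lem:generic} and its use in Section~\ref{sec:submodules}
are taken from the proofs of \cite[Theorems~5.3 and~6.4]{Zhu26b}. The
latter theorem already singles out torsion complexes over domains as
the essential case. Passing to quotient domains and then dividing by
an annihilating element is familiar from the study of strong
generation; see Iyengar--Takahashi \cite{IT16}. Cones of diagonal maps
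on degreewise finite sums are used in \cite{SZ26,Zhu26a}, and removing
a summand by shifting an infinite sum is the idea of the Eilenberg
swindle. The new ingredients are the backward shift and the identity
\eqref{eq:identity-intro}. The proofs below assume no result from any
of these papers.

\section{Preliminaries}

All rings are commutative and noetherian, and a \emph{finite} module is
a finitely generated one. We grade complexes cohomologically and write
$\tau_{\geq n}$ for the canonical truncation. The full subcategory
$\D^+_{\fg}(R)$ of $\D(R)$ consists of the objects $X$ with $H^i(X)$
finite for all $i$ and zero for $i\ll0$. The categories
$\D^-_{\fg}(R)$ and $\D^b_{\fg}(R)$ are defined similarly. Put
\[
 \Supp X=\{\p\in\Spec R:X_\p\ne0\},\qquad
 \Supp\mathcal E=\bigcup_{X\in\mathcal E}\Supp X.
\]
These sets are specialization closed. A subscript $W$ selects the
objects with support contained in $W$. The symbol $\bigoplus$ always
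denotes the direct sum in $\D(R)$. For $a\in R$, we write $X\kos a$ for
the cone of $a\cdot1_X$.

\begin{definition}
Following \cite{Zhu26b}, call a thick subcategory of $\D^+_{\fg}(R)$
\emph{relatively localizing} if, whenever a family of its objects has
a coproduct in $\D^+_{\fg}(R)$, it contains that coproduct. Thus
$\Lex(\mathcal E)$ is the smallest relatively localizing subcategory
containing $\mathcal E$, and $\Lhom(\mathcal E)$ is the smallest one
which is also a Hom-submodule.
\end{definition}

The following three lemmas are elementary. Versions of them appear in
\cite{Zhu26b}; we prove the forms that we need.

\begin{lemma}\label{lem:coproducts}
A family $(X_\lambda)$ has a coproduct in $\D^+_{\fg}(R)$ if and only
if $\bigoplus_\lambda X_\lambda$ lies in $\D^+_{\fg}(R)$. In that case
the direct sum is the coproduct.
\end{lemma}
\begin{proof}
A direct sum lying in a full subcategory is a coproduct there.
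Conversely, let $C$ be a coproduct in $\D^+_{\fg}(R)$. For each $\mu$
there is a map $C\to X_\mu$ which is the identity on $X_\mu$ and zero
on the other members of the family. Hence
$\bigoplus_\lambda H^i(X_\lambda)\to H^i(C)$ is injective. Its source
is therefore finite for all $i$ and zero for $i\ll0$.
\end{proof}

In particular, $\D^+_{\fg,W}(R)$ is relatively localizing, and
restriction of scalars from $\D^+_{\fg}(R/I)$ to $\D^+_{\fg}(R)$
preserves existing coproducts.

\begin{lemma}\label{lem:hom}
Let $X\in\D^+_{\fg}(R)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $A\in\D^-_{\fg}(R)$, the object $\RHom_R(A,X)$ lies in
$\D^+_{\fg}(R)$, and its support is contained in $\Supp X$.
\item For an ideal $I$, the object $\RHom_R(R/I,X)$ is the restriction
of an object of $\D^+_{\fg}(R/I)$.
\item If $X_\p\ne0$, then $\RHom_R(R/\p,X)_\p\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
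Represent $A$ by a bounded-above complex $P$ of finite free modules
and $X$ by a bounded-below complex. Each term of $\Hom_R(P,X)$ is a
finite sum of terms of $X$. So this complex is bounded below, and its
formation commutes with localization. To compute its cohomology in one
degree, we may replace $P$ by a bounded brutal truncation. The Hom
complex is then a finite iterated extension of shifts of $X$, and
(i) follows. For (ii), apply $\Hom_R(R/I,-)$ to a bounded-below
injective resolution of $X$, and use (i).

For (iii), localize so that $\p$ is the maximal ideal, and let $P$ be
the Koszul complex on generators of $\p$. It has cohomology of finite
length. If $\RHom_R(R/\p,X)$ were zero, then $\RHom_R(P,X)$ would be
zero too. Up to a shift, the latter arises from $X$ by finitely many
operations $Y\mapsto Y\kos a$ with $a\in\p$. By Nakayama's lemma,
these take nonzero objects of $\D^+_{\fg}(R)$ to nonzero objects.
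\end{proof}

\begin{lemma}\label{lem:generic}
Let $B$ be a domain with fraction field $K$, and let
$Y\in\D^+_{\fg}(B)$. Put $b_n=\dim_K(H^n(Y)\otimes_BK)$. There is a
triangle in $\D^+_{\fg}(B)$
\[
 F\longrightarrow Y\longrightarrow C\longrightarrow F[1],\qquad
 F=\bigoplus_nB^{b_n}[-n],\qquad C\otimes_BK=0.
\]
\end{lemma}
\begin{proof}
Choose $b_n$ classes in $H^n(Y)$ which form a basis of
$H^n(Y)\otimes_BK$. They give a map $B^{b_n}[-n]\to Y$. The sum of
these maps becomes an isomorphism over $K$; let $C$ be its cone.
\end{proof}

\section{Torsion complexes and their truncations}

\begin{proposition}\label{prop:shift}
Let $X\in\D(R)$ have no cohomology in negative degrees, and let
$s_0,s_1,\ldots\in R$ satisfy $s_nH^n(X)=0$. Put
\[
 X_n=\tau_{\geq n}X,\qquad t_0=1,\qquad t_{n+1}=s_nt_n.
\]
Then $X[1]$ is a direct summand of the cone of a morphism
\begin{equation}\label{eq:two-sums}
 \bigoplus_{n\geq0}(X_n\kos t_n)\longrightarrow
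 \bigoplus_{n\geq0}(X_n\kos t_{n+1}).
\end{equation}
\end{proposition}
\begin{proof}
Consider the truncation triangle
\[
 H^n(X)[-n]\longrightarrow X_n\xrightarrow{\ q_n\ }X_{n+1}
 \longrightarrow H^n(X)[1-n].
\]
Its first map is annihilated by $s_n$. Hence $s_n\cdot1_{X_n}$ factors
through $q_n$: there is
\[
 r_n:X_{n+1}\longrightarrow X_n\qquad\text{with}\qquad
 r_nq_n=s_n\cdot1_{X_n}.
\]
Let $E=\bigoplus_{n\geq0}X_n$, with inclusions $j_n:X_n\to E$. Define
four endomorphisms $q,r,t,u$ of $E$ by
\[
 qj_n=j_{n+1}q_n,\qquad rj_0=0,\quad rj_{n+1}=j_nr_n,\qquad
 tj_n=t_nj_n,\qquad uj_n=t_{n+1}j_n.
\]
We have $rqt=u$, because $rqtj_n=s_nt_nj_n$. We also have $rt=ur$,
because both sides vanish on $X_0$ and restrict to $t_{n+1}j_nr_n$ on
$X_{n+1}$. Subtracting gives
\begin{equation}\label{eq:identity}
 r(1-q)t=u(r-1).
\end{equation}

In each degree, $H^i(E)=\bigoplus_{0\leq n\leq i}H^i(X_n)$ is a finite
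sum. The map $H^i(q)$ raises the index $n$, and $H^i(r)$ lowers it.
Both are therefore nilpotent. It follows that $1-q$ and $r-1$ induce
isomorphisms on cohomology, so they are automorphisms of $E$. Set
$f=(1-q)t$. Then $\cone(f)\cong\cone(t)$, and \eqref{eq:identity}
gives $\cone(rf)\cong\cone(u)$. The octahedral axiom for the composite
$rf$ yields a triangle
\[
 \cone(t)\longrightarrow\cone(u)\longrightarrow\cone(r)
 \longrightarrow\cone(t)[1].
\]
As $t$ and $u$ are diagonal, the first two terms are the sums in
\eqref{eq:two-sums}. Finally, $r$ is the direct sum of $X_0\to0$ and a
map $\bigoplus_{n\geq1}X_n\to E$. Thus $X_0[1]\cong X[1]$ is a direct
summand of $\cone(r)$.
\end{proof}

\section{Generation in the bounded-below category}

\begin{proof}[Proof of Theorem~\ref{thm:generation-intro}]
Put $\mathcal L=\Lex\{R/\p:\p\in W\}$. By Lemma~\ref{lem:coproducts},
\[
 \mathcal L\subseteq\Lex(\D^b_{\fg,W}(R))\subseteq\D^+_{\fg,W}(R).
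\]
We have to show that each $X\in\D^+_{\fg,W}(R)$ lies in $\mathcal L$.
This is clear for the zero ring. By noetherian induction, we may
assume that $R\ne0$ and that the theorem holds over $R/I$, for all
specialization-closed subsets, whenever $I$ is a nonzero ideal.

For such an $I$, the objects of $\D^+_{\fg}(R/I)$ whose restriction
lies in $\mathcal L$ form a relatively localizing subcategory. It
contains $R/\p$ for all $\p\in W\cap V(I)$, so by induction it
contains $\D^+_{\fg,W\cap V(I)}(R/I)$. Lemma~\ref{lem:hom}(i),(ii) now
gives
\begin{equation}\label{eq:induction}
 \RHom_R(R/I,Y)\in\mathcal L
 \qquad\bigl(I\ne0,\ Y\in\D^+_{\fg,W}(R)\bigr).
\end{equation}

Suppose first that $R$ is not a domain. Choose $a\ne0$ with
$\ann(a)\ne0$, and apply $\RHom_R(-,X)$ to
\[
 0\longrightarrow R/\ann(a)\xrightarrow{\ a\ }R\longrightarrow R/(a)
 \longrightarrow0.
\]
The middle term of the resulting triangle is $X$, and the outer terms
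lie in $\mathcal L$ by \eqref{eq:induction}. So $X\in\mathcal L$.

Suppose now that $R$ is a domain. For $a\ne0$, the resolution
$R\xrightarrow{a}R$ of $R/(a)$ and \eqref{eq:induction} give
\begin{equation}\label{eq:koszul}
 Y\kos a\cong\RHom_R(R/(a),Y)[1]\in\mathcal L
 \qquad\bigl(Y\in\D^+_{\fg,W}(R)\bigr).
\end{equation}
Take the triangle $F\to X\to C\to F[1]$ of Lemma~\ref{lem:generic}. If
$(0)\in W$, then $R\in\mathcal L$; otherwise $F=0$. In both cases
$F\in\mathcal L$. Hence $C\in\D^+_{\fg,W}(R)$, and it suffices to
prove $C\in\mathcal L$.

After a shift, $C$ has no cohomology in negative degrees. Each
$H^n(C)$ is a finite torsion module, so it is annihilated by some
$s_n\ne0$. Apply Proposition~\ref{prop:shift} to $C$. The products
$t_n$ are nonzero, and the truncations $C_n=\tau_{\geq n}C$ lie in
$\D^+_{\fg,W}(R)$. By \eqref{eq:koszul}, the objects $C_n\kos t_n$ and
$C_n\kos t_{n+1}$ belong to $\mathcal L$. They have no cohomology
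below degree $n-1$. Both sums in \eqref{eq:two-sums} therefore lie in
$\D^+_{\fg}(R)$, and so in $\mathcal L$. Since $\mathcal L$ is thick,
the proposition gives $C\in\mathcal L$.
\end{proof}

\section{Hom-submodules and consequences}\label{sec:submodules}

\begin{proof}[Proof of Theorem~\ref{thm:classification-intro}]
Put $W=\Supp\mathcal S$. We claim that $R/\p\in\mathcal S$ for every
$\p\in W$. If not, take $\p$ maximal among the exceptions, and put
$B=R/\p$. Choose $X\in\mathcal S$ with $X_\p\ne0$. The object
$Y=\RHom_R(B,X)$ belongs to $\mathcal S$. By Lemma~\ref{lem:hom}, we
may regard it as an object of $\D^+_{\fg}(B)$, and
$Y\otimes_B\Frac(B)=Y_\p$ is nonzero. Lemma~\ref{lem:generic} gives a
triangle $F\to Y\to C\to F[1]$ in which $F$ has a shift of $B$ as a
direct summand.

Restrict this triangle to $R$. The support of $C$ is contained in the
specialization-closed subset $V(\p)\setminus\{\p\}$ of $W$. By the
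maximality of $\p$, we have $R/\q\in\mathcal S$ for every $\q$ in this
subset. Theorem~\ref{thm:generation-intro} gives $C\in\mathcal S$.
Hence $F\in\mathcal S$, and then $B\in\mathcal S$. This contradiction
proves the claim.

The claim and Theorem~\ref{thm:generation-intro} now give
\[
 \D^+_{\fg,W}(R)=\Lex\{R/\p:\p\in W\}
 \subseteq\Lhom(\mathcal S\cap\D^b_{\fg}(R))
 \subseteq\mathcal S\subseteq\D^+_{\fg,W}(R).\qedhere
\]
\end{proof}

\begin{corollary}
The maps $\mathcal S\mapsto\Supp\mathcal S$ and
$W\mapsto\D^+_{\fg,W}(R)$ are inverse bijections between the
relatively localizing thick Hom-submodules of $\D^+_{\fg}(R)$ and the
specialization-closed subsets of $\Spec R$. For
$X,Y\in\D^+_{\fg}(R)$,
\[
 Y\in\Lhom(X)\quad\Longleftrightarrow\quad\Supp Y\subseteq\Supp X.
\]
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:coproducts} and~\ref{lem:hom}(i),
$\D^+_{\fg,W}(R)$ is a relatively localizing Hom-submodule. Its
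support is $W$, since it contains $R/\p$ for each $\p\in W$. Together
with Theorem~\ref{thm:classification-intro}, this gives the
bijections. They preserve inclusions, so the smallest such
Hom-submodule containing $X$ corresponds to $\Supp X$.
\end{proof}

\begin{thebibliography}{Zhu26b}

\bibitem[BN93]{BN93}
M.~B\"okstedt and A.~Neeman,
\emph{Homotopy limits in triangulated categories},
Compositio Math. \textbf{86} (1993), 209--234.

\bibitem[IT16]{IT16}
S.~B. Iyengar and R.~Takahashi,
\emph{Annihilation of cohomology and strong generation of module
categories},
Int. Math. Res. Not. IMRN (2016), no.~2, 499--535; arXiv:1404.1476.

\bibitem[MT17]{MT17}
H.~Matsui and R.~Takahashi,
\emph{Thick tensor ideals of right bounded derived categories},
Algebra Number Theory \textbf{11} (2017), 1677--1738.

\bibitem[Nee92]{Neeman92}
A.~Neeman,
\emph{The chromatic tower for $D(R)$},
Topology \textbf{31} (1992), 519--532.

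\bibitem[SZ25]{SZ26}
B.~Sanders and Y.~Zhang,
\emph{The Balmer spectrum of pseudo-coherent complexes over a discrete
valuation ring},
arXiv:2508.17603 (2025).

\bibitem[Zhu26a]{Zhu26a}
L.~Zhu,
\emph{Spectra, growth, and localization in half-bounded tensor
triangular geometry},
arXiv:2610.34469 (2026).

\bibitem[Zhu26b]{Zhu26b}
L.~Zhu,
\emph{A relative telescope-type conjecture: support and generation in
half-bounded derived categories},
arXiv:2611.04690 (2026).

\end{thebibliography}

\end{document}
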